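\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cob}{\operatorname{Cob}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\numberwithin{equation}{section}

\begin{document}

\title[2-dimensional field theories]{2-dimensional field theories with arbitrary target and tangential structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that 2-dimensional Homotopy Quantum Field Theories with an arbitrary path connected target are equivalent to twisted Frobenius algebras, as expected by Staic and Turaev. We deduce this from a classification of non-extended 2-dimensional topological field theories with any tangential structure, orientable or not, and with values in any symmetric monoidal category.
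\end{abstract}

\maketitle

\section*{Introduction}

A 2-dimensional topological field theory assigns vector spaces to circles and linear maps to surfaces, compatibly with gluing. For oriented surfaces such a theory amounts to a commutative Frobenius algebra, see \cite{ab}. It is natural to ask what replaces this algebra when the surfaces carry other structure. If the structure is an orientation and a map to a space $X$, one obtains Turaev's Homotopy Quantum Field Theories (HQFTs) with target $X$. More generally, one fixes a real plane bundle $\xi$ over a space $B$ and considers surfaces $\Sigma$ with a bundle map $T\Sigma\to\xi$.

The answer is known in several cases. HQFTs were classified by Turaev \cite{tu} for aspherical $X$ (see also \cite{ms}, \cite{gr}) and by Brightwell and Turner \cite{bt} for simply connected $X$. Porter and Turaev \cite{pt} classified a combinatorial model, the formal HQFTs over a crossed module. Unoriented theories were classified by Turaev and Turner \cite{tt}, their equivariant versions were treated by Tagami \cite{ta}, Sweet \cite{sw}, and Kapustin and Turzillo \cite{kt}, and $r$-spin theories were classified by Stern and Szegedy \cite{ss}. For general $X$, Staic and Turaev \cite{st} derived from every HQFT a twisted Frobenius algebra, or TF-algebra, which determines it. They left open whether all TF-algebras arise in this way.

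In this paper we treat all $\xi$ at once. We associate with $\xi$ a crossed module with two further pieces of data, and we prove that the field theories of $\xi$-surfaces are equivalent to certain explicit algebras over these data (Theorem~\ref{main}). In particular, we obtain a presentation of the cobordism category of $\xi$-surfaces. This covers pin$^\pm$ theories, as well as unoriented, spin, and framed theories with any target. We then deduce that every TF-algebra is realized by an HQFT, unique up to isomorphism (Theorem~\ref{TF}). To our knowledge both results are new. The theories considered here are not extended to points, so the cobordism hypothesis \cite{lu} does not apply to them.

Our axioms combine and extend those of the papers above. The elements $t_e$ come from \cite{pt}, the crosscap elements from \cite{tt}, \cite{kt}, and the role of the rotation $z$ from \cite{ms}, \cite{ss}. The proof compares different ways of cutting a surface, in the spirit of \cite{ht}, \cite{pp}. It needs only an elementary surgery on curves that goes back to Lickorish \cite{li}.

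The algebras are defined in Section~1. Section~2 contains the topological preliminaries. In Section~3 we construct the algebra underlying a field theory, and in Section~4 we reverse the construction. Section~5 is devoted to HQFTs and TF-algebras.

Throughout, manifolds are smooth and compact, paths are composed from left to right, and $\VV$ is a symmetric monoidal category with unit object $\mathbf 1$.

\section{Structured Frobenius algebras}

\subsection{Preliminaries}
A {\it tangential datum} $\TT$ consists of a crossed module $\partial:E\to\Gamma$, a homomorphism $w:\Gamma\to\{\pm1\}$, and an element $z\in\Gamma$. Thus $\Gamma$ acts on the group $E$, and
$$\partial({}^ge)=g\,\partial(e)\,g^{-1},\qquad {}^{\partial e}f=efe^{-1}.$$
Put $\Gamma_\pm=w^{-1}(\pm1)$. We require that $\Gamma_+$ contain $z$ and $\partial E$, that $z$ act trivially on $E$, and that $gzg^{-1}=z^{w(g)}$ for all $g\in\Gamma$.

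An element $\hat g=(e,g)$ of $E\rtimes\Gamma$ is called an {\it arrow} from $g$ to $\partial(e)g$. The product of arrows is $(e,g)(f,h)=(e\,{}^gf,gh)$. We identify $g$ with $(1,g)$.

We write morphisms of $\VV$ as if objects had elements. An element of an object is a morphism from $\mathbf 1$, the letters $u,v$ stand for inputs, and a permutation of letters stands for the symmetry of $\VV$.

\subsection{Definition of SF-algebras}
A {\it structured Frobenius algebra (SF-algebra)} over $\TT$ is a family $L=\{L_\alpha\}_{\alpha\in\Gamma_+}$ of objects of $\VV$ with the following data.

1) ({\it Multiplication.}) There is an associative multiplication $L_\alpha\otimes L_\beta\to L_{\alpha\beta}$ with a unit $1\in L_1$.

2) ({\it Action of $\Gamma$.}) There are morphisms $\varphi_g:L_\alpha\to L_{g\alpha^{w(g)}g^{-1}}$, $g\in\Gamma$, with $\varphi_1=\id$, $\varphi_{gh}=\varphi_g\varphi_h$, and $\varphi_g(1)=1$. They preserve products for $g\in\Gamma_+$ and reverse products for $g\in\Gamma_-$. For $u\in L_\alpha$ and $v\in L_\beta$,
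\begin{equation}\label{com}
uv=\varphi_\alpha(v)\,u,\qquad \varphi_{\alpha z}(u)=u.
\end{equation}

3) ({\it Counit.}) There is a morphism $\lambda:L_{z^{-2}}\to\mathbf 1$ with $\lambda\varphi_g=\lambda$ for all $g$. For each $\alpha$, the pairing $\lambda(uv)$ on $L_\alpha\otimes L_{\alpha^{-1}z^{-2}}$ is the evaluation of a duality. Denote its copairing by $\sum_i b^i\otimes b_i$, so that $\sum_i\lambda(ub^i)b_i=u$ for $u\in L_\alpha$. For $g\in\Gamma$ put
$$H(g,\alpha)=\sum\nolimits_i\varphi_g(b^i)\,b_i.$$

4) ({\it Action of $E$.}) There are elements $t_e\in L_{\partial e}$, $e\in E$, with
$$t_1=1,\qquad t_et_f=t_{ef},\qquad \varphi_g(t_e)=t_{{}^g(e^{w(g)})}.$$

5) ({\it Crosscaps.}) There are elements $\theta_g\in L_{g^2z^{-1}}$, $g\in\Gamma_-$, with
\begin{equation}\label{cross}
\varphi_h(\theta_g)=\theta_{hgh^{-1}}\ \ (h\in\Gamma_+),\qquad
\varphi_h(\theta_g)=\theta_{h(gz)^{-1}h^{-1}}\ \ (h\in\Gamma_-).
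\end{equation}

6) ({\it The three relations.}) For $\alpha,\beta\in\Gamma_+$, $g,h\in\Gamma_-$, and $v\in L_\alpha$,
\begin{align}
H(\beta,\alpha)&=H(\beta,\beta z\alpha),\label{torus}\\
\theta_g\,v&=\varphi_g(v)\,\theta_{g\alpha},\label{slide}\\
\theta_g\,\theta_h&=H(g,gh).\label{klein}
\end{align}

An {\it isomorphism} of SF-algebras is a family of isomorphisms $L_\alpha\to L'_\alpha$ preserving all these data.

For an arrow $\hat\alpha=(e,\alpha)$ with $\alpha\in\Gamma_+$, define $\hat\alpha_*:L_\alpha\to L_{\partial(e)\alpha}$ by $\hat\alpha_*u=t_eu$. These morphisms are invertible and respect composition of arrows. The next lemma says that the operations are natural in their indices.

\begin{lemma}\label{nat}
Let $\hat\alpha,\hat\beta$ be arrows with sources $\alpha,\beta\in\Gamma_+$, and let $\hat g$ be an arrow from $g$ to $g'$. For $u\in L_\alpha$ and $v\in L_\beta$,
\begin{align}
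(\hat\alpha_*u)(\hat\beta_*v)&=(\hat\alpha\hat\beta)_*(uv),\label{n1}\\
\varphi_{g'}(\hat\alpha_*u)&=(\hat g\hat\alpha^{w(g)}\hat g^{-1})_*\,\varphi_g(u),\label{n2}\\
\theta_{g'}&=(\hat g^2z^{-1})_*\,\theta_g\qquad\text{if }g\in\Gamma_-.\label{n3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{com}, $ut_f=t_{{}^\alpha f}u$, which gives \eqref{n1}. It suffices to prove \eqref{n2} for $\hat g=(1,g)$ and for $\hat g=(e,1)$. In the first case, $\varphi_g(t_fu)$ equals $t_{{}^gf}\varphi_g(u)$ or $\varphi_g(u)t_{{}^gf}^{-1}$ according to the sign $w(g)$. In the second case, $\varphi_{\partial e}(v)=t_evt_e^{-1}$ by \eqref{com}. In both cases \eqref{n1} finishes the proof.

For \eqref{n3}, write $\hat g=(e,1)g=g(f,1)$, where $e={}^gf$. Formula \eqref{slide} with $v=t_f$ gives $\theta_{g'}=t_e\theta_gt_f$. Now use \eqref{n1} and the equality $(e,1)g^2z^{-1}(f,1)=\hat g^2z^{-1}$.
\end{proof}

\subsection{Examples}
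\begin{example}
If $w=1$ and $z=1$, one recovers the crossed algebras of \cite{tu} (for $E=1$) and \cite{pt}. Their trace axiom is compared with \eqref{torus} in Section~\ref{realTF}. If $E=1$, $\Gamma=\{\pm1\}$, $w=\id$, and $z=1$, one recovers the extended Frobenius algebras of \cite{tt}.
\end{example}

\begin{example}\label{ab}
Let $E=1$, let $\Gamma$ be cyclic of order $4$ with generator $g\in\Gamma_-$, and let $z=g^2$. In complex super vector spaces take $L_1=\mathbb C$ and $L_z=\mathbb Cv$, with $v$ odd and $v^2=1$. For $\zeta^4=-1$, the formulas
$$\lambda(1)=1,\qquad\varphi_g(v)=\zeta^2v,\qquad\theta_g=\zeta,\qquad\theta_{gz}=\zeta^{-1}$$
define an SF-algebra. Compare the Arf--Brown theory of pin$^-$ surfaces \cite{dg}.
\end{example}

\section{Preliminaries on field theories and holonomy}

\subsection{Field theories}
Fix a real vector bundle $\xi$ of rank 2 over a path connected space $B$. A {\it structure} on a surface $\Sigma$ is a bundle map $T\Sigma\to\xi$ that is bijective on fibers. A structure on a closed 1-manifold $c$ is such a map $\mathbb R\oplus Tc\to\xi$. We write $\nu$ for the direction of the vector $(1,0)$, and $\bar c$ for $c$ with $\nu$ reversed. A boundary circle of a surface is {\it incoming} if $\nu$ is identified with the inward normal, and {\it outgoing} if it is identified with the outward normal.

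The objects of the category $\Cob_\xi$ are structured closed 1-manifolds. The morphisms are structured cobordisms, up to diffeomorphism and homotopy of structures relative to the boundary. A {\it $\xi$-theory} is a symmetric monoidal functor $\Cob_\xi\to\VV$.

A homotopy of structures on $c$ makes $c\times[0,1]$ an invertible morphism, which we call {\it transport}. Up to diffeomorphism, every annulus from a circle to a circle is of this form. A homotopy of structures on a cobordism gives a commutative square with the transports of its two ends. The product cylinder with both circles incoming is the evaluation $c\amalg\bar c\to\emptyset$ of a duality.

\subsection{The tangential datum of $\xi$}
Let $Y\to B$ be the circle bundle of directions in $\xi$. Choose a path connected subspace $B_0\subset B$, with preimage $Y_0\subset Y$, such that
\begin{equation}\label{B0}
\pi_1(B_0)\to\pi_1(B)\ \text{ is onto and }\ \pi_2(Y_0)=0.
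\end{equation}
This is no restriction on $\xi$: after replacing $B$ by a mapping cylinder, one can take for $B_0$ a bouquet of circles. Choose $y_0\in Y_0$ and orient the plane of $\xi$ containing it. Set
$$\Gamma=\pi_1(Y_0,y_0),\qquad E=\pi_2(Y,Y_0,y_0).$$
Let $w$ be the orientation character of $\xi$, and let $z$ be the positively oriented fiber. Since $E\cong\pi_2(B,B_0)$ equivariantly, $z$ acts trivially on $E$. We obtain a tangential datum $\TT$.

If $\pi_2(Y)=0$, we may take $B_0=B$, and then $E=1$. For unoriented surfaces $\Gamma=\{\pm1\}$ and $z=1$. For $r$-spin and framed surfaces $z$ generates $\Gamma=\ZZ/r$ and $\Gamma=\ZZ$, respectively. For pin$^+$ surfaces $\Gamma=(\ZZ/2)^2$ and $\Gamma_+=\{1,z\}$. The datum for pin$^-$ surfaces is that of Example~\ref{ab}.

\subsection{Holonomy}
Let $N$ be a circle or a connected surface with non-empty boundary. Let $UN$ be the bundle of directions in $\mathbb R\oplus TN$ or $TN$, respectively. Fix a non-empty finite set $Q\subset UN$ of {\it marked directions}, lying over distinct points.

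A structure is {\it based} if it lies over $B_0$ and sends $Q$ to $y_0$. It then determines local orientations at the marked points and a homomorphism
$$\rho:\pi_1(UN,Q)\to\Gamma$$
from the fundamental groupoid. Together they form its {\it holonomy}. The positively oriented fibers, also denoted by $z$, are sent to $z$. Moreover, $w(\rho(p))=1$ exactly when $p$ carries the local orientation at its start to the one at its end. We call a pair with these two properties {\it admissible}. A homotopy of structures is {\it $Q$-fixed} if it sends $Q$ to $y_0$ at all times.

\begin{lemma}\label{hol}
{\rm(a)} Every structure is homotopic to a based one. If it sends $Q$ to $y_0$, the homotopy can be chosen $Q$-fixed.

{\rm(b)} Every admissible pair is a holonomy. Two based structures with the same holonomy are joined by a homotopy through based structures, which is unique up to homotopy.

{\rm(c)} Every homotopy between based structures can be deformed, keeping its ends, into a homotopy over $B_0$ between based structures followed by a $Q$-fixed one.

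{\rm(d)} A homotopy over $B_0$ between based structures replaces $\rho(p)$ by $g_q\rho(p)g_{q'}^{-1}$ for paths $p$ from $q$ to $q'$. Here $g_q\in\Gamma$ is the reversed track of $q$. The local orientation at $q$ changes exactly when $g_q\in\Gamma_-$. All families $(g_q)$ occur.

{\rm(e)} The classes of $Q$-fixed homotopies between two based structures with the same local orientations correspond bijectively to homomorphisms $\hat\rho:\pi_1(UN,Q)\to E\rtimes\Gamma$ such that $\hat\rho(z)=z$ and $\hat\rho(p)$ is an arrow from the old value of $\rho(p)$ to the new one.
\end{lemma}

\begin{proof}
Retract $N$ onto a graph whose vertices are the marked points. Lift each edge to a path in $UN$ joining marked directions. The groupoid $\pi_1(UN,Q)$ is generated by these paths and the fibers, subject only to the relations $pzp^{-1}=z^{\pm1}$.

An isomorphism of planes is determined, up to a contractible choice, by the images of one direction and one orientation. Hence, once the local orientations are given, the space of structures sending $Q$ to $y_0$ is weakly equivalent to a product over the edges. Each factor is the space of loops in $(Y,y_0)$ with a prescribed value of $w$. The same holds for based structures, with $Y_0$ in place of $Y$.

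By \eqref{B0}, the components of the loop space of $Y_0$ are simply connected, and every loop in $Y$ is homotopic to a loop in $Y_0$. Classes of based homotopies in $Y$ between two loops in $Y_0$ correspond to arrows, and concatenation of loops corresponds to the product of arrows. This proves (b), (e), and the second part of (a).

Evaluation on $Q$ is a Serre fibration from the space of structures to $Y^Q$, and similarly over $B_0$. Since $Y$ is path connected and $\pi_1(Y_0)\to\pi_1(Y)$ is onto, the remaining claims follow.
\end{proof}

Unless stated otherwise, each boundary circle, and each circle considered by itself, is marked by the direction $\nu$ at one point. Orient a based circle so that $\nu$ followed by the tangent gives the local orientation. Its {\it normal loop} $n$ is its lift by $\nu$, and its {\it degree} is $\rho(n)z^{-1}\in\Gamma_+$.

By Lemma~\ref{hol}(b), all based circles of degree $\alpha$ are canonically isomorphic in $\Cob_\xi$. We denote any of them by $S_\alpha$. A based cobordism gives a morphism between disjoint unions of these objects, and this morphism depends only on the surface and its holonomy, up to diffeomorphism. By Lemma~\ref{hol}(e), an arrow $\hat\alpha$ from $\alpha$ to $\alpha'$ gives a transport $S(\hat\alpha):S_\alpha\to S_{\alpha'}$, where $\hat\rho(n)=\hat\alpha z$.

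\subsection{Curves}
By a curve we mean a simple closed curve in the interior of a surface. It may be one-sided.

\begin{lemma}\label{curves}
Any two non-separating curves in a connected surface $\Sigma$ are joined by a chain of non-separating curves in which consecutive terms are, after isotopy, disjoint or transverse with one common point.
\end{lemma}

\begin{proof}
Let $C,C'$ meet transversally in $k\geq2$ points. An arc $b$ of $C'$ between consecutive intersection points divides $C$ into arcs $c_1,c_2$. The classes of the curves $b\cup c_1$ and $b\cup c_2$ in $H_1(\Sigma,\partial\Sigma;\ZZ/2)$ add up to $[C]\neq0$. So one of them, say $C_1=b\cup c_1$, is non-separating. Pushing $c_1$ off $C$, we make $C_1$ meet $C$ at most once. Pushing $b$ off $C'$ instead, we make it meet $C'$ at most $(k-2)+1$ times. Induction on $k$ completes the proof.
\end{proof}

\section{The SF-algebra underlying a field theory}\label{under}

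We shall make $S=\{S_\alpha\}$ an SF-algebra in $\Cob_\xi$. The construction takes six steps.

Step 1 ({\it Pictures and arcs}). A {\it picture} is a plane disk with round holes and crosscaps in a horizontal row. A crosscap is a round hole whose antipodal boundary points are identified. The outer circle is outgoing and the holes are incoming. Each of these circles is marked at its top by the upward direction, and the local orientation at the top of the outer circle is counterclockwise.

On passing through a crosscap at a point, tangent vectors are reflected in the radius through that point. So a path that passes through crosscaps only at their top and bottom points has a {\it vertical lift} by the constant upward direction. The vertical lift of a boundary circle, run counterclockwise, is $nz^{-1}$ (for the counterclockwise local orientation).

Now let $\Sigma$ be any connected based cobordism with one outgoing circle, marked at $o$. View a neighborhood of $o$ as a lower half-plane with counterclockwise local orientation. This gives a meaning to left and right. We treat a short boundary segment around $o$ as the point $o$.

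A {\it leg} is an embedded arc from $o$ to the marked point of an incoming circle. A {\it loop} is an embedded arc from $o$ to $o$ that ends to the right of its start. Arcs are normal to the boundary. We lift an arc to $U\Sigma$ by the negative of its velocity. For a loop we append a clockwise half-turn $j$ of the direction. The result is the {\it class} $[a]\in\pi_1(U\Sigma,Q)$ of the arc $a$. Classes are invariant under isotopy and natural under diffeomorphisms preserving the local orientation at $o$.

In a picture we have the following {\it turning rule}. The class of an arc is its vertical lift if its velocity has total turning $0$ on each stretch between crosscaps or ends, except on the last stretch of a loop, where the turning must be $+\pi$.

The {\it standard leg} of a hole descends from $o$ to its top. The {\it standard loop} $m$ of a crosscap descends into its top, comes out at its bottom, and returns along its right side. Both obey the turning rule.

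Step 2 ({\it The operations}). The unit is the disk. Multiplication is the picture with two holes whose standard legs have holonomy $1$. The morphism $\varphi_g$ is the picture with one hole whose standard leg has holonomy $g$. The element $\theta_g$ is the picture with one crosscap and $\rho[m]=g$. The counit is the disk with incoming boundary. Its normal loop is $z^{-1}$, so its boundary has degree $z^{-2}$.

We compute the degree of $\theta_g$. Let $\mu$ be the vertical lift of the path that descends along the left side of the crosscap, passes through it from bottom to top, and returns to $o$. The antipodal map carries the left half of the crosscap to the right half. As a radius turns by $\pi$, the reflection of the upward direction in it turns by $2\pi$. Hence $[m]=z\mu$. Since $m$ reverses orientation, we obtain
\begin{equation}\label{mob}
\mu=[m]z,\qquad nz^{-1}=\mu[m]=[m]^2z^{-1}.
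\end{equation}
So $\theta_g$ has degree $g^2z^{-1}$. Note also that reflection in the vertical axis carries $[m]$ to $\mu^{-1}=([m]z)^{-1}$.

Step 3 ({\it The reading rule}). A {\it system} in $\Sigma$ is a family of disjoint legs and one-sided loops $a_1,\dots,a_k$, numbered from left to right. We require that one leg end on each incoming circle, that the two ends of each loop be adjacent, and that the arcs cut $\Sigma$ into a disk. Put $u_i=\varphi_{\rho[a_i]}(v_i)$ if $a_i$ is a leg ending at the input $v_i$, and $u_i=\theta_{\rho[a_i]}$ if $a_i$ is a loop. Then
\begin{equation}\label{read}
\Sigma=u_1u_2\cdots u_k
\end{equation}
for any bracketing. Indeed, the composite on the right carries a system of the same type, obtained by prolonging the standard arcs. Both surfaces are recovered from a disk by the same identifications, so there is a diffeomorphism matching the two systems. It preserves the holonomy of the arcs, normal loops, and fibers, and these generate the groupoid.

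If $\Sigma$ has genus zero and only incoming circles, remove a disk from its interior and choose a system in the remainder. Then
\begin{equation}\label{read0}
\Sigma=\lambda(u_1\cdots u_k).
\end{equation}

Reading composites of the operations gives axiom 1 and the first two sentences of axiom 2. Here we use that prolonging arcs along a leg with holonomy in $\Gamma_-$ exchanges left and right. In the same way we obtain \eqref{cross}: for $h\in\Gamma_-$, the loop to be prolonged is the mirror image of $m$. We have $\lambda\varphi_g=\lambda$, because a disk has only one holonomy up to diffeomorphism.

To prove \eqref{com}, consider two moves on systems.

(i) Given adjacent standard legs $p_1,p_2$, let $p'$ descend to the left of the first hole, pass beneath it, rise between the holes, and descend to the second hole. Replace $(p_1,p_2)$ by $(p',p_1)$. By the turning rule, $[p']=k_1[p_2]$, where $k_1$ is the class of the counterclockwise loop around the first hole. Since $\rho(k_1)$ is the degree $\alpha$ of $u_1$, the move replaces $u_1u_2$ by $\varphi_\alpha(u_2)u_1$.

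(ii) Apply to a leg $p$ the Dehn twist about its incoming circle. This replaces $[p]$ by $[p]n^{\pm1}$, and so replaces an input $v$ of degree $\alpha$ by $\varphi_{\alpha z}^{\pm1}(v)$.

In (ii) and below we use that a Dehn twist acts on a path in $U\Sigma$ crossing its curve once by inserting the tangent lift of that curve or its inverse. This holds because the derivative of the twist is a shear in the product framing of an annulus.

Step 4 ({\it Action of $E$}). By Lemma~\ref{hol}(e), the cobordisms defining the multiplication and $\varphi_g$ admit $Q$-fixed homotopies with arbitrary arrows on their legs and incoming circles. The resulting commutative squares are \eqref{n1} and \eqref{n2}, with $S(\hat\alpha)$ in place of $\hat\alpha_*$. Define $t_e=S(e,1)(1)$. Since $(e,\alpha)=(e,1)(1,\alpha)$, the first formula gives $S(e,\alpha)(u)=t_eu$. Axiom 4 now follows from the two formulas.

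Step 5 ({\it Handles}). Let $c$ be a circle based at $q$. Deform the structure on $\bar c$ by a rotation near $q$, so that it becomes based at $-\nu$. Choose the rotation so that the new holonomy of a path ending at $-\nu$ is the old holonomy of that path followed by $j$. With these markings the cylinder pairing is
\begin{equation}\label{pair}
c\amalg\bar c\to\emptyset,\qquad u\otimes\bar u\mapsto\lambda(u\bar u).
\end{equation}
To see this, draw $q\times[0,1]$ horizontally with $c$ on the left, and apply \eqref{read0} with $o$ above its midpoint. Along the left leg the direction makes a clockwise quarter-turn. Along the right leg it makes a counterclockwise quarter-turn, which is followed by $j$. So the two legs have the same holonomy, and we may arrange that it is $1$. This proves \eqref{pair} and completes the proof of axiom 3.

Now let $\Sigma$ be a torus or Klein bottle with one outgoing circle. Let $C$ be a two-sided curve meeting a loop $\ell$ transversally in one point $q$. Cutting along $C$ gives a disk with two holes, and splits $\ell$ into a left leg $p_1$ and a right leg $p_2$. Let $k$ be the counterclockwise loop around the right hole. Then
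\begin{equation}\label{handle}
\Sigma=H(\rho[\ell],\rho[k]).
\end{equation}
Indeed, base the structure at $q$ so that $\rho[p_2]=1$. The right hole is a circle $c$ of degree $\rho[k]$, and the left hole is $\bar c$. Sliding the half-turn along $p_2$ gives $[\ell]=[p_1]\,j\,[p_2]^{-1}$. So the holonomy of $p_1$, with $\bar c$ marked as above, is $\rho[\ell]$. Regluing the holes inserts the copairing of \eqref{pair} into \eqref{read}, which gives \eqref{handle}.

Step 6 ({\it The three relations}). Each relation compares the cuts of a surface along two curves $C,C'$ that meet once.

{\it Two two-sided curves.} Let $\Sigma$ be a torus with one hole, and let $C,\ell,k$ be as in Step 5. Put $\beta=\rho[\ell]$ and $\alpha=\rho[k]$. Push $\ell$ to its inner side and close it up by a counterclockwise half-turn. This gives a curve disjoint from $\ell$, with tangent lift $[\ell]z$.

Let $f$ be the Dehn twist about this curve, and put $C'=f(C)$. After isotopy, $C'$ meets $C$ once. The twist fixes $\ell$. The loop $k$ crosses the twisting curve once, just after leaving $p_2$, so $[f(k)]=([\ell]z)^{\pm1}[k]$. Choose the direction of $f$ that gives the sign $+$. By \eqref{handle}, cutting along $C$ gives $H(\beta,\alpha)$ and cutting along $C'$ gives $H(\beta,\beta z\alpha)$. This is \eqref{torus}.

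{\it Two one-sided curves.} Take the picture with a crosscap on the left and a hole of degree $\alpha$ on the right. Let its standard system $(m,p)$ have holonomies $g$ and $1$. It reads $\theta_gv$.

Define a second system $(p',m')$ as follows. Both arcs descend through the crosscap, $p'$ entering to the left of $m'$ and therefore leaving to its right. The leg $p'$ then rises between the crosscap and the hole and descends to the hole. The loop $m'$ passes beneath the hole and rises on its right. By the turning rule, $\rho[p']=g$ and $\rho[m']=g\alpha$. So this system reads $\varphi_g(v)\theta_{g\alpha}$, which gives \eqref{slide}. Here $C$ is the core of the crosscap, and $C'$ is $m'$ closed up. They meet once.

{\it One curve of each kind.} Take the picture with two crosscaps, whose standard loops $m_1,m_2$ have holonomies $g,h$. It reads $\theta_g\theta_h$. Let $C'$ be the core of the left crosscap. Let $C$ start at a point $q$ beneath $o$, heading left. It descends through the left crosscap, rises between the crosscaps, descends through the right one, rises on its right, and returns to $q$. This curve is two-sided and meets $C'$ once.

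Let $\ell$ descend to the left of $C$, pass upward through the left crosscap, and return to $o$ through $q$. It meets $C$ only at $q$. Its class is $\mu$ preceded by a counterclockwise half-turn and followed by a clockwise one. Hence $[\ell]=\mu z^{-1}=[m_1]$ by \eqref{mob}. The loop $k$ runs parallel to $C$, so $[k]=[m_1][m_2]$ by the turning rule. By \eqref{handle}, cutting along $C$ gives $H(g,gh)$. This is \eqref{klein}.

We have proved the following.

\begin{theorem}\label{univ}
The family $S$ is an SF-algebra over $\TT$ in $\Cob_\xi$. Hence every $\xi$-theory $Z$ has an underlying SF-algebra $Z(S)$ in $\VV$.
\end{theorem}

\section{Realization of SF-algebras}

\begin{theorem}\label{main}
Let $\xi$ be any real plane bundle over a path connected space, and let $\TT$ be its tangential datum for any choice of $B_0$ satisfying \eqref{B0}. For every symmetric monoidal category $\VV$, the functor $Z\mapsto Z(S)$ is an equivalence from the groupoid of $\VV$-valued $\xi$-theories to the groupoid of SF-algebras over $\TT$ in $\VV$.
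\end{theorem}

Thus the operations and axioms of Section 1.2, together with the copairings and their duality identities, present $\Cob_\xi$ as a symmetric monoidal category.

\begin{proof}
Let $L$ be an SF-algebra. We shall assign an object $L_c$ to each structured circle $c$, functorially with respect to annuli. To each structured surface $\Sigma$, with all its boundary circles regarded as incoming, we shall assign a morphism
$$Z(\Sigma):\bigotimes\nolimits_{c\subset\partial\Sigma}L_c\to\mathbf 1,$$
multiplicatively under disjoint union. Write $\eta_c:L_c\otimes L_{\bar c}\to\mathbf 1$ for the value of the product cylinder. We require two properties.

(Z1) $Z$ is invariant under diffeomorphisms and homotopies of structures, the boundary objects being identified by transport.

(Z2) Each $\eta_c$ is the evaluation of a duality. If $\Sigma$ is cut along a two-sided curve, creating circles $c$ and $\bar c$, then $Z(\Sigma)$ is the contraction of the value of the cut surface with the copairing of $\eta_c$.

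By (Z1) for cylinders, the copairings are compatible with transport and with the exchange of $c$ and $\bar c$.

Step 1 ({\it Circles}). Let $W$ be an annulus from a based circle of degree $\alpha_0$ to one of degree $\alpha_1$. Choose a $Q$-fixed homotopy making $W$ based. It restricts to arrows $\hat\alpha_0,\hat\alpha_1$ on the two circles. Choose a leg $p$ and put
$$\psi(W)=(\hat\alpha_1)_*^{-1}\,\varphi_{\rho[p]}\,(\hat\alpha_0)_*:L_{\alpha_0}\to L_{\alpha_1}.$$
Two legs differ by Dehn twists, so \eqref{com} shows that $p$ is irrelevant. Two homotopies differ by a $Q$-fixed homotopy between based structures, so \eqref{n2} shows that the homotopy is irrelevant.

For a composite of two annuli, choose a homotopy fixed on all three marked directions. Then $\varphi_g\varphi_h=\varphi_{gh}$ shows that $\psi$ is a functor. Every circle is isomorphic to a based one, so $\psi$ extends to a functor $c\mapsto L_c$ on the groupoid of all circles and annuli.

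The definition has three immediate consequences. Transport along a $Q$-fixed homotopy is $\hat\alpha_*$. Transport along a homotopy over $B_0$ is $\varphi_{g_q}$. If a circle is based at two points, the two identifications of $L_c$ differ by $\varphi_{\rho(r)}$, where $r$ is the lift by $\nu$ of a path between the points.

Step 2 ({\it Genus zero}). Let $\Sigma$ be connected, of genus zero, and with non-empty boundary. Choose a disk in its interior, marked points, and a system of legs in the complement of the disk. Choose also a homotopy to a based structure. Define $Z(\Sigma)$ as transport along this homotopy followed by $\lambda(u_1\cdots u_k)$, as in \eqref{read0}.

We first vary the homotopy, using Lemma~\ref{hol}(c). A homotopy over $B_0$ replaces each $u_i$ by $\varphi_{g_o}(u_i)$, and reverses their order if $g_o\in\Gamma_-$. The value is unchanged because $\lambda\varphi_{g_o}=\lambda$. A $Q$-fixed homotopy replaces $u_i$ by $\hat\rho(k_i)_*u_i$, by \eqref{n2}. Here $k_i$ is the class of the loop around the $i$-th hole. The product of the $k_i$ is $z^{-2}$, and $\hat\rho(z^{-2})$ is an identity arrow. So the value is unchanged by \eqref{n1}.

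Next we vary the disk and the marked points. Comparing with a third choice if necessary, we may assume that the two sets of marked points are disjoint. Use a structure based at both sets. An ambient isotopy carries one choice to the other. It replaces the class $[p_i]$ of each leg by $r^{-1}[p_i]r_i$, where $r$ and $r_i$ are the tracks of the marked directions. By Step 1, this replaces $u_i$ by $\varphi_{\rho(r)}^{-1}(u_i)$, and the order is reversed if $\rho(r)\in\Gamma_-$. Again the value is unchanged.

Finally we vary the legs. The mapping class group of a disk with holes, which may be permuted, is generated by half-twists and by Dehn twists about the holes, see \cite{fm}. So any two systems are related by isotopies, the moves (i), (ii) of Section~\ref{under}, and their inverses. These preserve the value by \eqref{com}.

Thus $Z(\Sigma)$ is well defined and satisfies (Z1). The computation leading to \eqref{pair} gives $\eta_c(u\otimes\bar u)=\lambda(u\bar u)$ for the markings used there. So $\eta_c$ is the evaluation of a duality.

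Step 3 ({\it Gluing in genus zero}). Let $\Sigma_1$ be a based surface of genus zero with one outgoing circle $c$. Let $P$ be the morphism $u_1\cdots u_k$ read from a system in it. Glue it to a genus zero surface $\Sigma_2$ with incoming circle $c$, and assume that the union has non-empty boundary. Prolong the legs of $\Sigma_1$ along the leg of $\Sigma_2$ that ends on $c$. Axioms 1 and 2 give
$$Z(\Sigma_1\cup\Sigma_2)=Z(\Sigma_2)\circ(P\otimes\id).$$
Taking a cylinder for $\Sigma_2$, we see that $P$ is the contraction of $Z(\Sigma_1)$ with the copairing of $\eta_c$. The displayed formula is therefore (Z2).

For a sphere we define $Z$ by (Z2), using any curve. All curves in a sphere are isotopic, so the choice is irrelevant.

Step 4 ({\it M\"obius bands}). Let $M$ be a M\"obius band with outgoing circle $c$. Choose a marked point, a homotopy to a based structure, and a system, which consists of one loop $m$. Transport $\theta_{\rho[m]}$ back to $L_c$, and pair it with $L_{\bar c}$ to define $Z(M)$.

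The loop $m$ is unique up to isotopy, since a diffeomorphism of $M$ fixing the boundary is isotopic to the identity relative to the boundary \cite{ep}. Reversing the local orientation replaces $[m]$ by $([m]z)^{-1}$. So \eqref{cross} gives invariance under homotopies over $B_0$ and under moving the marked point. Formulas \eqref{n3} and \eqref{mob} give invariance under $Q$-fixed homotopies. Hence $Z(M)$ is well defined and satisfies (Z1).

Step 5 ({\it Induction on the genus}). For a connected surface let $\gamma$ be $2-\chi$ minus the number of boundary circles. Suppose that $Z$ is defined, and satisfies (Z1) and (Z2), on surfaces whose components have smaller $\gamma$ than a given connected $\Sigma$ with $\gamma\geq1$.

For a non-separating curve $C\subset\Sigma$ define $Z_C(\Sigma)$ as follows. If $C$ is two-sided, cut along it. If it is one-sided, cut along the boundary of a M\"obius neighborhood. The pieces are that M\"obius band, if any, and a surface with smaller $\gamma$. Contract their values with the copairing. The result satisfies (Z1), and so depends only on the isotopy class of $C$. When $\Sigma$ is a M\"obius band, it agrees with Step 4. By the induction hypothesis,

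$(*)$ $Z_C(\Sigma)$ may be computed after cutting further along any two-sided curves disjoint from $C$.

We claim that $Z_C(\Sigma)=Z_{C'}(\Sigma)$ for any non-separating $C,C'$. By Lemma~\ref{curves} we may assume that they meet at most once. If they are disjoint, then by $(*)$ both values are obtained by making both cuts.

If they meet once, let $R$ be a regular neighborhood of $C\cup C'$. Cutting along $\partial R$ and using $(*)$, we reduce to $\Sigma=R$. The triple $(R,C,C')$ is a disk with two interlaced bands, so it is determined by which of the curves are one-sided. Up to exchanging $C$ and $C'$, it is therefore one of the three triples in Step 6 of Section~\ref{under}.

Since $R$ has boundary, we may assume its structure based. We may also assume that the local orientations are those of the model. For the torus, use a reflection preserving $C$ and $C'$. In the other two cases $\Gamma_-$ is non-empty, and Lemma~\ref{hol}(d) applies. The same lemma makes $\rho[p]=1$ in the second model.

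The computations in Steps 5 and 6 of Section~\ref{under} use only homotopy invariance, the pairing \eqref{pair}, and the reading of the pieces after a cut. All three hold for $Z$ by Steps 1--4 above. So $Z_C(R)$ and $Z_{C'}(R)$ are the two sides of \eqref{torus}, \eqref{slide}, or \eqref{klein}. This proves the claim.

Put $Z(\Sigma)=Z_C(\Sigma)$. Property (Z2) holds for non-separating curves by definition. Suppose that a curve separates $\Sigma$ into $\Sigma_1$ and $\Sigma_2$. One of them, say $\Sigma_1$, contains a non-separating curve $C$. By $(*)$, $Z_C(\Sigma)$ is the contraction of $Z_C(\Sigma_1)=Z(\Sigma_1)$ with $Z(\Sigma_2)$. This completes the induction.

Step 6 ({\it The equivalence}). For a cobordism, use the copairings to turn the inputs at its outgoing circles into outputs. Cylinders become identities, and (Z2) says that composition is preserved. We obtain a $\xi$-theory. Its values on the operations of Section~\ref{under} are those of $L$, by Steps 1--4. So $Z\mapsto Z(S)$ is essentially surjective.

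Let $Z,Z'$ be $\xi$-theories, and let $f:Z(S)\to Z'(S)$ be an isomorphism. By Lemma~\ref{hol}(a), every annulus between based circles is a composite of morphisms $S(\hat\alpha)^{\pm1}$ and $\varphi_g$, so it commutes with $f$. Hence $f$ extends uniquely to all circles, compatibly with annuli, and then monoidally to all objects.

By \eqref{read} and \eqref{read0}, the extension commutes with M\"obius bands and with genus zero surfaces having non-empty incoming boundary and no outgoing boundary. In particular it commutes with the cylinder pairings, and hence with their copairings. Every cobordism is obtained from such pieces by contracting with pairings and copairings. So $f$ extends uniquely to an isomorphism $Z\to Z'$, and the functor is fully faithful.
\end{proof}

\section{HQFTs and twisted Frobenius algebras}

\subsection{TF-algebras}
In this section $K$ is a field and $\VV$ is the category of $K$-vector spaces. Let $G$ be a group with neutral element $\varepsilon$, let $A$ be a $G$-module written multiplicatively, and let $\kappa:G^3\to A$ be a normalized 3-cocycle.

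Following \cite{st}, a {\it TF-algebra} over $(G,A,\kappa)$ is a graded $K[A]$-module $V=\bigoplus_{\alpha\in G}V_\alpha$ with finite-dimensional components. It has a graded $K[A]$-bilinear multiplication with unit, a linear form $\lambda$ on $V_\varepsilon$, and linear isomorphisms $\varphi_\beta:V_\alpha\to V_{\beta\alpha\beta^{-1}}$. The pairings $\lambda(uv)$ on $V_\alpha\otimes V_{\alpha^{-1}}$ are non-degenerate, $\lambda\varphi_\beta=\lambda$, and $\varphi_\beta(1)=1$. For $a\in A$, $u\in V_\alpha$, $v\in V_\beta$, and $v'\in V_\gamma$,
\begin{gather*}
au={}^\alpha a\,u,\qquad (uv)v'=\kappa(\alpha,\beta,\gamma)\,u(vv'),\\
\varphi_\beta(au)={}^\beta a\,\varphi_\beta(u),\qquad \varphi_\beta(v)=v,\qquad vu=\varphi_\beta(u)v,\\
\varphi_\beta(u)\varphi_\beta(v')=\frac{\kappa(\alpha',\gamma',\beta)\,\kappa(\beta,\alpha,\gamma)}{\kappa(\alpha',\beta,\gamma)}\,\varphi_\beta(uv'),\\
\varphi_{\gamma\beta}(u)=\frac{\kappa(\gamma\alpha'\gamma^{-1},\gamma,\beta)\,\kappa(\gamma,\beta,\alpha)}{\kappa(\gamma,\alpha',\beta)}\,\varphi_\gamma\varphi_\beta(u),
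\end{gather*}
where $\alpha'=\beta\alpha\beta^{-1}$ and $\gamma'=\beta\gamma\beta^{-1}$. Finally, if $\mu_c$ is left multiplication by an element $c$ of degree $\sigma=\alpha\beta\alpha^{-1}\beta^{-1}$, then
\begin{equation}\label{trace}
\Tr\big(\kappa(\sigma,\beta,\alpha)\,\mu_c\varphi_\beta|_{V_\alpha}\big)=\Tr\big(\kappa(\sigma,\alpha',\beta)\,\varphi_\alpha^{-1}\mu_c|_{V_\beta}\big).
\end{equation}
The inner product of \cite{st} is $\eta_\varepsilon(u\otimes v)=\lambda(uv)$. This identity and the $K[A]$-bilinearity are used in \cite{st} as part of the definition, and we have made them explicit.

We need the coboundary transformation of \cite[Section 1.4]{st}. Let $\omega:G^2\to A$ be a normalized cochain. Multiply the product on $V_\alpha\otimes V_\beta$ by $\omega(\alpha,\beta)^{-1}$, and multiply $\varphi_\beta|_{V_\alpha}$ by $\omega(\beta\alpha\beta^{-1},\beta)\,\omega(\beta,\alpha)^{-1}$. The result is a TF-algebra $V^\omega$ over $(G,A,\kappa\,\delta\omega)$, where
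$$\delta\omega(\alpha,\beta,\gamma)={}^\alpha\omega(\beta,\gamma)\,\omega(\alpha\beta,\gamma)^{-1}\,\omega(\alpha,\beta\gamma)\,\omega(\alpha,\beta)^{-1}.$$

\subsection{HQFTs}
Let $X$ be a pointed path connected space, $G=\pi_1(X)$, and $A=\pi_2(X)$. Let $\xi$ be the pullback of the universal oriented plane bundle to $B=X\times BSO(2)$. Up to a contractible choice, a structure is an orientation together with a map to $X$. So $\xi$-theories are the 2-dimensional HQFTs with target $X$.

The definition in \cite[Section 2.1]{st} uses topological manifolds and pointed circles, and lets homeomorphisms act. This gives an equivalent groupoid. Indeed, the smooth and topological categories agree in these dimensions, every circle is isomorphic to a pointed one, and homeomorphisms act as their mapping cylinders.

A {\it basic system} $\Omega$ consists of loops $u_\alpha$ representing all $\alpha\in G$ and triangles $f_{\alpha,\beta}$ in $X$ with sides $u_\alpha,u_\beta,u_{\alpha\beta}$. The loop $u_\varepsilon$ is constant, and $f_{\varepsilon,\alpha}$, $f_{\alpha,\varepsilon}$ are the constant homotopies. The tetrahedra formed by these triangles define a cocycle $\kappa=\kappa^\Omega$ representing the first $k$-invariant of $X$. By \cite[Theorem 3.1]{st}, each HQFT has an underlying TF-algebra $V^\Omega$ over $(G,A,\kappa)$. We recall its construction in the proof below.

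\subsection{Realization of TF-algebras}\label{realTF}

\begin{theorem}\label{TF}
For every pointed path connected space $X$ and every basic system $\Omega$, the construction $V^\Omega$ is an equivalence from the groupoid of 2-dimensional HQFTs with target $X$ to the groupoid of TF-algebras over $(G,A,\kappa^\Omega)$. In particular, every TF-algebra is realized by an HQFT.
\end{theorem}

\begin{proof}
Step 1 ({\it Translation}). Passing to a mapping cylinder, we may assume that the loops $u_\alpha$, $\alpha\neq\varepsilon$, form an embedded bouquet $X_0\subset X$. Take $B_0=X_0\times BSO(2)$. Then $w=1$, $z=1$, the group $\Gamma=\pi_1(X_0)$ is free, and $E=\pi_2(X,X_0)$. The kernel of $\partial$ is $A$, which is central in $E$, and the cokernel is $G$.

Write $\bar x\in G$ for the image of $x\in\Gamma$, and $s(\alpha)\in\Gamma$ for the class of $u_\alpha$. The triangle $f_{\alpha,\beta}$ is an arrow from $s(\alpha)s(\beta)$ to $s(\alpha\beta)$. Let $e_{\alpha,\beta}\in E$ be its first component. Then $e_{\varepsilon,\alpha}=e_{\alpha,\varepsilon}=1$, and the definition of $\kappa$ reads
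\begin{equation}\label{kap}
e_{\alpha\beta,\gamma}\,e_{\alpha,\beta}=\kappa(\alpha,\beta,\gamma)\,e_{\alpha,\beta\gamma}\;{}^{s(\alpha)}e_{\beta,\gamma}.
\end{equation}

In \cite{st}, $A$ acts by connected sum with spheres. Multiplication is the disk with two holes built from $f_{\alpha,\beta}$, and $\varphi_\beta$ is the annulus built from $f_{\beta,\alpha}$ and $f_{\beta\alpha\beta^{-1},\beta}$. The unit and the inner product come from constant maps. So, for an HQFT with SF-algebra $L$, the TF-algebra $V^\Omega=\Phi(L)$ has components $V_\alpha=L_{s(\alpha)}$, the same unit and counit as $L$, and operations
$$au=t_au,\qquad u\cdot v=t_{e_{\alpha,\beta}}uv,\qquad
\varphi^V_\beta(u)=t_{e_{\beta\alpha\beta^{-1},\beta}}^{-1}\,t_{e_{\beta,\alpha}}\,\varphi_{s(\beta)}(u)$$
for $u\in V_\alpha$, $v\in V_\beta$. By Theorem~\ref{main}, it suffices to invert $\Phi$.

Step 2 ({\it The inverse construction}). Choose $r_x\in E$ with $\partial(r_x)x=s(\bar x)$ for all $x\in\Gamma$, taking $r_{s(\alpha)}=1$. Define a normalized cochain $\omega:\Gamma^2\to A$ by
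\begin{equation}\label{om}
e_{\bar x,\bar y}\,r_x\,{}^xr_y=\omega(x,y)\,r_{xy}.
\end{equation}
Multiply \eqref{kap}, taken for $\bar x_1,\bar x_2,\bar x_3$, on the right by $r_{x_1}\,{}^{x_1}r_{x_2}\,{}^{x_1x_2}r_{x_3}$. Using \eqref{om} and the identity ${}^{s(\bar x)}e\;r_x=r_x\,{}^xe$, we get
$$\omega(x_1,x_2)\,\omega(x_1x_2,x_3)=\kappa(\bar x_1,\bar x_2,\bar x_3)\,{}^{x_1}\omega(x_2,x_3)\,\omega(x_1,x_2x_3).$$
Thus $\delta\omega$ is inverse to the pullback of $\kappa$ to $\Gamma$.

Given a TF-algebra $V$, pull it back to $\Gamma$ and apply the coboundary transformation by $\omega$. We obtain a TF-algebra $L=\Psi(V)$ over $(\Gamma,A,1)$ with $L_x=V_{\bar x}$. It satisfies axioms 1--3 of an SF-algebra.

Put $t_e=(r_{\partial e}\,e)\,1_V\in L_{\partial e}=V_\varepsilon$, noting that $r_{\partial e}\,e\in A$. For $x=\partial e$ we have $\partial r_x=x^{-1}$, so \eqref{om} gives $\omega(x,y)=r_yr_xr_{xy}^{-1}$. Since $A$ is central, it follows that
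\begin{equation}\label{te}
t_ev=(r_{xy}\,e\,r_y^{-1})\,v\qquad\text{for }v\in L_y.
\end{equation}
Hence $t_et_f=t_{ef}$. For $g\in\Gamma$ and $x'=gxg^{-1}$, we have $\omega(x',g)=r_gr_{x'}r_{gx}^{-1}$ and $\omega(g,x)=r_g\,{}^gr_x\,r_{gx}^{-1}$. Therefore
$$\varphi_g(t_e)=r_{x'}({}^gr_x)^{-1}\,{}^g(r_xe)\,1_V=t_{{}^ge}.$$
This proves axiom 4.

Since $\Gamma_-$ is empty, only \eqref{torus} remains. For $x,y\in\Gamma$ and $c\in L_{xyx^{-1}y^{-1}}$ put $T(x,y)=\Tr(\mu_c\varphi_y|_{L_x})$. The pairing $\lambda(uv)$ is symmetric by \eqref{com}, so
$$T(x,y)=\lambda\big(c\,H(y,x^{-1})\big).$$
We have $T(x,y)=T(x,yx)$, because $\varphi_x$ is the identity on $L_x$. Formula \eqref{trace} with trivial cocycle says that $T(x,y)=T(xyx^{-1},x^{-1})$. Hence
$$T(x,y)=T(x,yx)=T(xy,x^{-1})=T(xy,y).$$
Since $c$ is arbitrary, $H(y,x^{-1})=H(y,y^{-1}x^{-1})$. This is \eqref{torus} with $\beta=y$ and $\alpha=y^{-1}x^{-1}$. So $\Psi(V)$ is an SF-algebra.

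Step 3 ({\it $\Phi\Psi(V)=V$}). The components, units, and counits agree. By \eqref{te}, $t_a$ acts as $a$, and $t_{e_{\alpha,\beta}}$ acts on $L_{s(\alpha)s(\beta)}$ as $\omega(s(\alpha),s(\beta))$. So the actions of $A$ and the products agree.

Let $g=s(\beta)$, $x=s(\alpha)$, $y=gxg^{-1}$, and $e'=e_{\beta\alpha\beta^{-1},\beta}$. The coboundary transformation multiplies $\varphi_\beta|_{V_\alpha}$ by
$$\omega(y,g)\,\omega(g,x)^{-1}=e'\,r_y\,e_{\beta,\alpha}^{-1}.$$
By \eqref{te}, $\Phi$ then multiplies it by $e'^{-1}e_{\beta,\alpha}r_y^{-1}$. The first factor is central and conjugate to the inverse of the second, so they cancel.

Step 4 ({\it $\Psi\Phi(L)\cong L$}). Multiplication by $t_{r_x}$ gives isomorphisms $L_x\to L_{s(\bar x)}$, natural in $L$. They preserve the unit, the counit, and the elements $t_e$. They preserve products by \eqref{n1} and \eqref{om}. For $u\in L_x$ and $y=gxg^{-1}$, formula \eqref{n2} gives
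$$\varphi^V_{\bar g}(t_{r_x}u)=t_e\,\varphi_g(u),\qquad e=e_{\bar y,\bar g}^{-1}\,e_{\bar g,\bar x}\,r_g\,{}^gr_x\,({}^yr_g)^{-1}.$$
By \eqref{om}, $e=\omega(g,x)\,\omega(y,g)^{-1}r_y$. So these isomorphisms also preserve the action of $\Gamma$.
\end{proof}

\begin{remark}
In Theorem~\ref{TF} the system $\Omega$ is fixed and algebras are taken up to isomorphism. Theorem 3.3 of \cite{st} is stated with the coarser relation generated by isomorphisms and coboundary transformations. Its proof establishes the version with fixed $\Omega$, and the coarser version fails in general.

For example, let $X=S^1\times S^1\times S^2$, and choose $\Omega$ in the torus. Then $G=\ZZ^2$, $A=\ZZ$, and $\kappa$ is trivial. Let $V=K[G]$ with $\varphi_\beta=\id$ and $\lambda(1)=1$, and let a generator of $A$ act by a scalar $q\neq0,1$. For the cocycle $\omega(\alpha,\beta)=\alpha_1\beta_2$, the algebra $V^\omega$ is not commutative. By Theorem~\ref{TF}, the coboundary equivalent algebras $V$ and $V^\omega$ underlie non-isomorphic HQFTs.
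\end{remark}

\end{document}
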